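\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\ev}{\mathrm e}
\newcommand{\od}{\mathrm o}
\newcommand{\sM}{\mathsf M}
\newcommand{\bE}{\mathbf E}
\newcommand{\be}{\mathbf e}
\newcommand{\bd}{\mathbf d}
\newcommand{\ba}{\mathbf a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}

\title{\textbf{The binding threshold in a mean-field approximation of quantum electrodynamics}}
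\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider electrons in the Dirac sea, described by the Bogoliubov-Dirac-Fock model with no external field, coupling constant $\alpha$ and smooth cut-off $\La$. Sok proved that two electrons do not bind when $\alpha$, $\La^{-1}$ and $\alpha\log\La$ are small enough. For small $\alpha$, we identify the optimal condition on $\alpha\log\La$ and treat all particle numbers at once. There is a finite threshold $L_\infty\ge\pi/2$ below which no system of two or more electrons binds, and above which some such system does. The threshold for exactly two electrons is also finite.
\end{abstract}

\section{Introduction and main results}

\begin{center}\textsc{The Dirac operator}\end{center}

Let $D_0=-i\boldsymbol\alpha\cdot\nabla+\beta$ be the free Dirac operator on $L^2(\R^3,\mathbb C^4)$, and let $P_\pm$ be its positive and negative spectral projectors. The projector $P_-$ describes the free Dirac sea. As in \cite{GLS,Sok}, high momenta are penalised by using
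\[
\mathbf D:=D_0(1-\Delta/\La^2),\qquad T:=|\mathbf D|=\la p\ra(1+|p|^2/\La^2),\qquad \La\ge2,
\]
where $p=-i\nabla$ and $\la p\ra=\sqrt{1+|p|^2}$.

\begin{center}\textsc{BDF model}\end{center}

The Bogoliubov-Dirac-Fock (BDF) model \cite{CI,BBHS,HLS1} is the Hartree-Fock theory of QED without photons. A state is a self-adjoint operator $Q$ with $0\le P_-+Q\le1$. Its energy is
\[
\cE(Q):=\Tr_{P_-}(\mathbf DQ)+\frac\alpha2\big(D[\rho_Q]-X[Q]\big),
\]
where
\[
D[\rho]:=\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy,\qquad X[Q]:=\iint\frac{|Q(x,y)|^2}{|x-y|}\,dx\,dy.
\]
We write $D(\cdot,\cdot)$ and $X(\cdot,\cdot)$ for the associated real scalar products. The infimum of $\cE$ over states of charge $\Tr_{P_-}Q=q$ is denoted by $E(q)$; this is the quantity $E^0(q)$ of \cite{Sok}. Precise definitions are given in Section \ref{s:model}.

\begin{center}\textsc{Existence of minimizers}\end{center}

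Hainzl, Lewin and S\'er\'e \cite{HLS} reduced the existence of minimizers to binding inequalities. Sok \cite{Sok1} showed that one electron is trapped by the polarisation it creates. In \cite[Theorem 2]{Sok} he then proved that $E(2)$ has no minimizer when $\alpha$, $\La^{-1}$ and $\alpha\log\La$ lie below unspecified constants. To our knowledge, this is the only earlier result on the absence of binding in this setting.

Our thresholds come from the Hartree-Fock Pekar-Tomasevitch functional. For $z\in[0,1]$ and $0\le\Gamma\le1$ on $L^2(\R^3,\mathbb C^2)$, let
\[
\cP_z(\Gamma):=\Tr(-\Delta\Gamma)+zD[\rho_\Gamma]-X[\Gamma],\qquad e_z(q):=\inf_{\Tr\Gamma=q}\cP_z(\Gamma).
\]
For $N\ge2$ put
\[
z_N:=\inf\{z\in[0,1):\ e_z(N)=Ne_z(1)\},\qquad z_\infty:=\sup_Nz_N,
\]
and define $L_N$ by
\[
z(L_N)=z_N,\qquad\text{where}\quad z(L):=\Big(1+\frac{2L}{3\pi}\Big)^{-1}.
\]

\begin{theorem}\label{t:main}
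We have $\frac\pi2\le L_\infty\le\dots\le L_3\le L_2<\infty$. For every $N\in\{2,3,\dots,\infty\}$ and $\eps>0$ there is $\alpha_0>0$ such that the following holds for all $0<\alpha\le\alpha_0$ and $\La\ge2$.
\begin{enumerate}
\item If $\alpha\log\La\le L_N-\eps$, then for every integer $M$ with $2\le|M|\le N$, the problem $E(M)$ has no minimizer and $E(M)=|M|E(1)$.
\item If $\alpha\log\La\ge L_N+\eps$, then for some integer $M$ with $2\le M\le N$, the problem $E(M)$ has a minimizer and $E(M)<ME(1)$.
\end{enumerate}
\end{theorem}

The case $N=2$ replaces the smallness condition on $\alpha\log\La$ in \cite{Sok} by the optimal one. It also shows that such a condition is necessary: two electrons do bind in the vacuum when $\La$ is large enough. The case $N=\infty$ excludes all particle numbers with a single $\alpha_0$, for instance whenever $\alpha\log\La\le3/2$. Above the threshold, the charge of a bound system is still limited.

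\begin{theorem}\label{t:charge}
For every $L<\infty$ there is $\alpha_0>0$ with the following property. If $\alpha\le\alpha_0$, $\alpha\log\La\le L$, and $E(N)$ has a minimizer for an integer $N$, then $|N|\le1+2L/\pi$.
\end{theorem}

Both results rest on a compactness theorem, in which the charges are not assumed to be bounded.

\begin{theorem}\label{t:compact}
Let $\alpha_n\to0$ and $\alpha_n\log\La_n\to L<\infty$. Suppose that $Q_n$ is a minimizer with integer charge $N_n\ge2$ for the parameters $(\alpha_n,\La_n)$. Then $L>0$. Up to a subsequence and translations, $N_n=N$ is constant and $\alpha_n^{-3}Q_n(x/\alpha_n,y/\alpha_n)$ converges in $L^2(\R^6)$ to a minimizer for $e_{z(L)}(N)$, acting on the upper spinors.
\end{theorem}

\begin{remark}
As in \cite{Sok}, the sharp cut-off is not covered. We do not compute the $L_N$, nor decide whether $L_\infty=L_2$. The constant $\alpha_0$ is not explicit.
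\end{remark}

Here is the idea of the proof. We cut a minimizer along a plane, compare its energy with that of the two pieces, and integrate over all planes. This device is due to Frank, Killip and Nam \cite{FKN}; see \cite{FNV} for a version with smooth cuts. It does not apply directly to the Dirac sea. Cutting the polarisation cloud at distance $t$ from an electron leaves a surface charge whose energy is of order $1/t$, and this is not integrable in $t$. We remove the surface charge by a unitary rotation of the sea, built from its exact linear response. The remaining errors are integrable, and the gain is the screened repulsion between the two halves. No decay estimate on the minimizer is needed.

\begin{remark}\label{r:regime}
Unless stated otherwise, $\alpha\log\La$ is bounded by a fixed, arbitrary constant, and $\alpha$ is small in terms of that constant. The letter $K$ denotes numbers which depend only on this constant and on fixed cut-off functions. In particular $K$ does not depend on the charge. The norm $\|\cdot\|_r$ is the $L^r$ norm for functions and the Schatten norm for operators.
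\end{remark}

Section \ref{s:model} presents the model. Section \ref{s:PT} states the facts we need about $\cP_z$. The response of the sea is studied in Section \ref{s:tools} and the non-relativistic limit in Section \ref{s:NR}. Section \ref{s:loc} contains the cutting inequality and the proofs of the theorems. The appendices contain the localisation estimates, the proofs for Section \ref{s:PT}, and an existence criterion.

\section{Presentation of the model}\label{s:model}

\subsection{The BDF energy}

For an operator $B$ we write $B^{+-}=P_+BP_-$ and so on, and
\[
B^\ev:=B^{++}+B^{--},\qquad B^\od:=B^{+-}+B^{-+},\qquad\|B\|_T:=\|T^{1/2}B\|_2.
\]
We call $B$ odd if $B=B^\od$. On self-adjoint operators we use the norm $\|B\|_*:=\|B\|_T+\|T^{1/2}B^\ev T^{1/2}\|_1$. The set of states is
\[
\cK:=\{Q=Q^*:\ -P_-\le Q\le P_+,\ \|Q\|_*<\infty\}.
\]
For $Q\in\cK$ we have $Q^2\le G_Q:=Q^{++}-Q^{--}$. The charge is $\Tr Q^\ev$ and the kinetic energy is
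\[
\cT(Q):=\Tr_{P_-}(\mathbf DQ)=\int\tau_Q,\qquad\tau_Q:=\rho[T^{1/2}G_QT^{1/2}]\ge0,
\]
where $\rho[B]=\rho_B$ denotes the density of $B$. Kato's inequality, and the bound $\|Vu\|_2\le K\|\nabla V\|_2\||p|^{1/2}u\|_2$ used by duality, give
\begin{equation}\label{kato}
X[B]\le\frac\pi2\||p|^{1/2}B\|_2^2,\qquad D[\rho_{B_1B_2^*}]+X[B_1B_2^*]\le K\|B_1\|_2^2\,\||p|^{1/2}B_2\|_2^2.
\end{equation}

The density of $Q$ is defined by $\int V\rho_Q=\Tr(V^\ev Q^\ev)+\Tr(V^\od Q^\od)$. In Fourier space we use the variables $p=u+k/2$ and $q=u-k/2$. Since $[D_0,V]=-i\boldsymbol\alpha\cdot\nabla V$, the kernel of $V^\od$ is $(2\pi)^{-3/2}b(p,q)\cdot\widehat{\nabla V}(k)$, where
\[
b(p,q):=-i\,\frac{P_+(p)\boldsymbol\alpha P_-(q)-P_-(p)\boldsymbol\alpha P_+(q)}{\la p\ra+\la q\ra}.
\]
Hence
\begin{equation}\label{dens}
\rho_Q=\sigma_Q-\dv\Pi_Q,\qquad\sigma_Q:=\rho_{Q^\ev},\qquad\widehat\Pi_Q(k):=(2\pi)^{-3/2}\int\tr\big(b(p,q)^*\widehat Q(p,q)\big)du.
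\end{equation}
The real vector field $\Pi_Q$ is the polarisation. It depends only on $Q^\od$. As $\int\la p\ra^{-2}T^{-1}dp\le K\log\La$, the Cauchy-Schwarz inequality in Fourier space yields
\begin{equation}\label{trace}
\int|g(x,x)|^2dx\le K\log\La\,\|\la p\ra T^{1/2}g\|_{L^2(\R^6)}^2,\qquad\|\Pi_Q\|_2^2\le K\log\La\,\|Q^\od\|_T^2,
\end{equation}
where $p$ acts on the first variable of $g$. Thus $\cE$ is continuous for $\|\cdot\|_*$.

We write $\bE[\rho]:=\nabla(\rho*|\cdot|^{-1})$. Then $\|\bE[\rho]\|_2^2=4\pi D[\rho]$, and $\bE[\rho]$ has the smallest $L^2$ norm among the fields $\Phi$ with $-\dv\Phi=4\pi\rho$. We also use the Foldy-Wouthuysen unitary
\[
U:=\frac{\la p\ra+1+\beta\boldsymbol\alpha\cdot p}{\sqrt{2\la p\ra(\la p\ra+1)}},\qquad UP_\pm U^*=\frac{1\pm\beta}2.
\]
For a function $0\le\chi\le1$, the operator $U^*\chi U$ commutes with $P_\pm$.

\subsection{A priori estimates}

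The next two lemmas are standard; compare \cite{BBHS,HLS}. They hold for $\alpha\le1/2$ and all $\La\ge2$, with universal constants.

\begin{lemma}\label{l:sub}
For real $q,q'$ we have $E(q+q')\le E(q)+E(q')$ and $0\le E(q)=E(-q)\le|q|$.
\end{lemma}

\begin{proof}
Positivity follows from \eqref{kato}. Charge conjugation exchanges the sectors $q$ and $-q$ and preserves the energy. Let $J=U^*\chi(\cdot/R)U$, with $\chi$ a cut-off equal to $1$ near the origin. Then $JQJ\in\cK$ tends to $Q$ in $\|\cdot\|_*$ as $R\to\infty$. The sum of such states lies in $\cK$ when their supports in the representation $U$ are disjoint. Their interaction vanishes as they are translated apart. The small error in the charge is corrected by a third piece of rank one. This proves subadditivity. Finally $D=X$ on rank one operators, so low momentum states give $E(q)\le q$ for $q\in[0,1]$.
\end{proof}

\begin{lemma}\label{l:apriori}
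Let $Q\in\cK$ have charge $N\ge1$, and let $\gamma:=Q^{++}-Q^{+-}Q^{-+}$. Then $0\le\gamma\le Q^{++}$ and
\begin{equation}\label{kin}
\cT(Q)-N=\Tr(T-1)G_Q+2\Tr|Q^{--}|\ge\Tr(T-1)\gamma+\|Q^\od\|_T^2.
\end{equation}
Moreover $\cE(Q)\ge N(1-K\alpha^2)$. If $\cE(Q)\le N+\alpha^2$, then
\begin{equation}\label{apriori}
\cT(Q)-N+\alpha D[\rho_Q]+\alpha X[Q]+\alpha\Tr|p|G_Q\le K\alpha^2N.
\end{equation}
\end{lemma}

\begin{proof}
The diagonal blocks of $Q^2\le G_Q$ give $\gamma\ge0$ and $Q^{-+}Q^{+-}\le-Q^{--}$, whence \eqref{kin}. Let $s=\pi\alpha/2$. Since $|p|\le s^{-1}(T-1)+s$, we get
\[
\alpha X[Q]\le s\Tr|p|G_Q\le\cT(Q)-N+s^2N.
\]
Therefore $\cE(Q)-N\ge\frac12(\cT(Q)-N+\alpha D[\rho_Q]-s^2N)$, and the claims follow.
\end{proof}

A minimizer satisfies $\cE(Q)\le N$, that is $\cT(Q)-N+\frac\alpha2D[\rho_Q]\le\frac\alpha2X[Q]$. In the regime of Remark \ref{r:regime}, the fields $\be:=\bE[\rho_Q]$ and $\bd:=\bE[\sigma_Q]$ of a minimizer therefore obey
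\begin{equation}\label{fields}
\log\La\,\|Q^\od\|_T^2+\|\Pi_Q\|_2^2+\|\be\|_2^2+\|\bd\|_2^2\le KX[Q]\le K\alpha N.
\end{equation}

\section{The Pekar-Tomasevitch functional}\label{s:PT}

For $z<1$, a dilation gives
\begin{equation}\label{scaling}
\frac{e_z(q)}{(1-z)^2}=\inf_{\Tr\Gamma=q}\Big\{\Tr(-\Delta\Gamma)-X[\Gamma]+\frac z{1-z}\big(D[\rho_\Gamma]-X[\Gamma]\big)\Big\}.
\end{equation}
This is the functional used in \cite{Sok}, with repulsion parameter $1/(1-z)$. Frank, Lieb, Seiringer and Thomas \cite{FLST} proved the absence of binding for large repulsion, uniformly in $N$; their theorem implies $z_\infty<1$. For correlated wave functions, binding near $z=0$ was proved by Lewin \cite{Lewin}. That result does not give binding among Slater determinants, which is what we need. The following propositions are proved in Appendix \ref{a:PT}.

\begin{proposition}\label{p:split}
Let $0\le z<1$ and let $N\ge1$ be an integer. Suppose that $\Tr\Gamma_n\to N$ and $\cP_z(\Gamma_n)\to e_z(N)$. Up to a subsequence, there are projectors $\Gamma^1,\dots,\Gamma^I$ of ranks $N_i\ge1$ and points $y_n^i$ with the following properties.
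\begin{enumerate}
\item $\Gamma^i$ is a minimizer for $e_z(N_i)$, with $\sum N_i=N$ and $\sum e_z(N_i)=e_z(N)$.
\item $|y_n^i-y_n^j|\to\infty$ for $i\ne j$.
\item $\Gamma_n-\sum_i\Gamma^i(\cdot-y_n^i,\cdot-y_n^i)$ tends to $0$ in Hilbert-Schmidt norm, and its density tends to $0$ in $L^1$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{p:PT}
\begin{enumerate}
\item If $z<1$ and $e_z(N)$ has a minimizer, then $z(N-1)\le3(1-z)$.
\item $e_0(2)<2e_0(1)$.
\item $0<z_2\le z_3\le\dots\le z_\infty\le3/4$. If $z<z_N$ and $N<\infty$, then $e_z(N)<Ne_z(1)$. If $z_N<z<1$, then $e_z(M)$ has no minimizer for any integer $2\le M\le N$.
\end{enumerate}
\end{proposition}

\section{Technical tools}\label{s:tools}

\subsection{The linear response of the sea}

Let $\mathcal F$ be the space of real $L^2$ vector fields whose Fourier transform is supported in $\{|k|\le1\}$. On odd self-adjoint operators, consider the form
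\[
h(S,B):=\operatorname{Re}\Tr(STB)-\frac\alpha2X(S,B).
\]
By \eqref{kato}, $\frac12\|S\|_T^2\le h(S,S)\le\|S\|_T^2$. We denote by $R_S$ the operator with kernel $S(x,y)/|x-y|$.

\begin{lemma}\label{l:resp}
For $F\in\mathcal F$, let $S$ be the odd self-adjoint operator defined by
\begin{equation}\label{resp}
2h(S,B)=-\alpha\la\Pi_B,F\ra\quad\text{for all odd $B=B^*$ with $\|B\|_T<\infty$}.
\end{equation}
Then $4\pi\Pi_S=-\sM F$ for a matrix Fourier multiplier $\sM(k)$. Its derivatives of order at most $20$ are bounded by $K$ on $\{|k|\le2\}$, and
\[
\sM(0)=f\,\mathrm{Id},\qquad0\le f=\frac2{3\pi}\alpha\log\La+O(\alpha).
\]
With $A:=S^{+-}-S^{-+}$ and $\eta:=\alpha\|F\|_\infty$, we also have
\begin{equation}\label{Abounds}
\|A\|+\|T^{1/2}AT^{-1/2}\|+\|R_S\|\le K\eta,\qquad\|[V,A]\|_2\le K\eta\|\nabla V\|_2.
\end{equation}
\end{lemma}

We set $Z_3:=1/(1+f)$. This is the charge renormalisation constant, compare \cite{GLS,Sok2}. Note that \eqref{resp} gives
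\begin{equation}\label{hS}
h(S,S)=\frac\alpha{8\pi}\la F,\sM F\ra,\qquad\|S\|_T^2\le K\alpha\|F\|_2^2.
\end{equation}

\begin{proof}
We look for $S$ in the form $\widehat S(p,q)=\alpha(2\pi)^{-3/2}\zeta(u,k)\cdot\widehat F(k)$. Then \eqref{resp} reads
\[
(T(p)+T(q))\,\zeta=-b+\frac\alpha{2\pi^2}\sum_\pm P_\pm(p)\big(|\cdot|^{-2}*_u\zeta\big)P_\mp(q).
\]
For $|k|\le2$, all derivatives of $b$ are $O(\la u\ra^{-1})$, those of $(T(p)+T(q))^{-1}$ are $O(T(u)^{-1})$, and those of $P_\pm$ are bounded. Moreover $|\cdot|^{-2}*\la\cdot\ra^{-2}\le K\la\cdot\ra^{-1}$. For small $\alpha$, the Neumann series thus gives a solution with
\[
|\partial^j\zeta(u,k)|\le\frac K{\la u\ra T(u)}\qquad(|j|\le20,\ |k|\le2).
\]
By \eqref{dens}, $\sM_{ij}(k)=-\frac\alpha{2\pi^2}\int\tr(b_i^*\zeta_j)\,du$, so the derivatives of $\sM$ are bounded by $K\alpha\log\La$. The matrix $\sM(0)$ is non-negative, and it is scalar by rotation invariance. Keeping the first term of the series, we find
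\[
f=\frac\alpha{4\pi^2}\int\frac{1-u_1^2/\la u\ra^2}{\la u\ra^2T(u)}\,du+O(\alpha^2\log\La)=\frac2{3\pi}\alpha\log\La+O(\alpha).
\]

Multiply $\zeta$ by a cut-off in $k$ equal to $1$ on the unit ball. The result is bounded in $H^{20}(\R^6)$. Hence each of $S$, $A$ and $T^{1/2}AT^{-1/2}$ has a kernel of the form
\[
\alpha\int\kappa\Big(x-y,\frac{x+y}2-w\Big)\cdot F(w)\,dw,\qquad\|\la r\ra^2\la w\ra^2\kappa(r,w)\|_2\le K.
\]
This kernel is bounded by $\eta\,a(x-y)$, with $\|\la r\ra^2a\|_2\le K$. In particular $a$ and $a/|r|$ are integrable, which gives the operator bounds. The commutator bound follows from $\|V(\cdot+r)-V\|_2\le|r|\|\nabla V\|_2$.
\end{proof}

\subsection{Rotating the sea}

Let $\cE_0(Q):=\cT(Q)-\frac\alpha2X[Q]$ and
\[
\mathcal W(Q,F):=-\la\Pi_Q,F\ra+\frac1{8\pi}\la F,\sM F\ra+\frac12D\Big[\rho_Q+\frac{\dv\sM F}{4\pi}\Big].
\]

\begin{lemma}\label{l:rot}
Let $Q\in\cK$ and $F\in\mathcal F$ with $\alpha\|F\|_\infty\le1$. Then $Q^F:=e^A(P_-+Q)e^{-A}-P_-$ belongs to $\cK$ and has the same charge as $Q$. Moreover
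\[
\big|\cE(Q^F)-\cE_0(Q)-\alpha\mathcal W(Q,F)\big|\le K\alpha\|F\|_\infty\big(\alpha\cT(Q)+\alpha D[\rho_Q]+\|F\|_2^2\big).
\]
\end{lemma}

\begin{proof}
We have $A^*=-A$ and $[A,P_-]=S$. Hence $Q_s:=e^{sA}(P_-+Q)e^{-sA}-P_-$ solves $\dot Q_s=S+[A,Q_s]$. The map $B\mapsto[A,B]$ is bounded for $\|\cdot\|_*$, because of \eqref{Abounds} and $[A,B]^\ev=[A,B^\od]$. So $Q_s\in\cK$, its charge is constant, and
\[
\frac d{ds}\cT(Q_s)=2\operatorname{Re}\Tr(STQ_s^\od).
\]
Write $Q_s=Q+sS+W_s$ with $W_s=\int_0^s[A,Q_{s'}]ds'$, and let $m=\cT(Q)^{1/2}+\|S\|_T$. For $0\le s\le1$, Gronwall's lemma gives $\|Q_s\|_T\le Km$ and $\|W_s\|_T\le K\eta m$. From $\Tr(V[A,B])=\Tr([V,A]B)$ and \eqref{Abounds} we also get $D[\rho_{W_1}]^{1/2}\le K\eta m$. Finally $|X(Q^\ev,S)|\le\|R_S\|\|Q^\ev\|_1\le K\eta m^2$. Therefore
\begin{align*}
\cE_0(Q_1)&=\cE_0(Q)+2h(S,Q^\od)+h(S,S)+O\big(\eta m\|S\|_T+\alpha\eta m^2\big),\\
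D[\rho_{Q_1}]&=D[\rho_Q+\rho_S]+O\big(\eta(m^2+D[\rho_Q]+\|F\|_2^2)\big).
\end{align*}
We conclude with \eqref{resp}, \eqref{hS} and $4\pi\rho_S=\dv\sM F$.
\end{proof}

The next lemma is our only use of the Euler-Lagrange equation.

\begin{lemma}\label{l:curl}
If $Q$ is a minimizer for $E(N)$ with $N\ge1$, then $\be-4\pi\Pi_Q=\bd+\curl\ba$ for a field $\ba$ with $\|\ba\|_2\le KN$.
\end{lemma}

\begin{proof}
By \eqref{dens}, $\be-4\pi\Pi_Q-\bd$ is the divergence-free part of $-4\pi\Pi_Q$. It suffices to prove $|\la\Pi_Q,F\ra|\le KN\|\nabla F\|_2$ for divergence-free $F$. If $\widehat F$ is supported in $\{|k|\ge1\}$, this follows from \eqref{fields}. If $F\in\mathcal F$, apply Lemma \ref{l:rot} to $sF$ and let $s\to0^\pm$. Minimality gives
\[
\Big|\la\Pi_Q,F\ra+\frac1{4\pi}\la\be,\sM F\ra\Big|\le K\alpha N\|F\|_\infty\le K\alpha N\|\nabla F\|_2.
\]
Since $\be$ is a gradient, $|\la\be,\sM F\ra|=|\la\be,(\sM-f)F\ra|\le K\|\be\|_2\|\nabla F\|_2$.
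\end{proof}

\subsection{Averaging over planes}

An oriented plane is $H=\{x:\omega\cdot x=t\}$. We set $dH=d\omega\,dt$, where $d\omega$ is the uniform probability on $\mathbb S^2$. Let $\theta$ be the distribution function of a probability density on $\R$ with finite first moment. Put $\theta_1(x)=\theta(\omega\cdot x-t)$ and $\theta_2=1-\theta_1$.

\begin{lemma}\label{l:planes}
We have $\int\theta_1(x)\theta_2(y)\,dH=\frac14|x-y|+g(|x-y|)$, where $g$ decreases from $g(0)=\int_\R\theta(1-\theta)$ to $0$. If $\sigma\in L^1$ is real and $D[|\sigma|]<\infty$, then
\[
\int D(\theta_1\sigma,\theta_2\sigma)\,dH\ge\frac14\Big(\int\sigma\Big)^2.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be the difference of two independent random variables with distribution function $\theta$, and let $r=|x-y|$. The integral equals $\frac12\mathbb E|rv+\xi|$, with $v$ uniform on $[-1,1]$. For fixed $\xi$, the quantity $\frac12\mathbb E_v|rv+\xi|-\frac r4$ equals $\frac{|\xi|}2-\frac r4$ if $r\le|\xi|$, and $\frac{\xi^2}{4r}$ otherwise. This proves the first claim. It follows that $g(|x|)/|x|$ is a positive superposition of the kernels $\mathbf 1_{|x|<a}/|x|$. Their Fourier transforms are positive multiples of $(1-\cos a|k|)/|k|^2\ge0$, which gives the second claim.
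\end{proof}

\section{The non-relativistic limit}\label{s:NR}

For small $L$ and one or two electrons, expansions of the following kind are in \cite{Sok1,Sok}. An analogous limit for crystals is in \cite{LR}. We need all values of $L$.

\begin{proposition}\label{p:NR}
Fix an integer $N\ge1$. Let $\alpha\to0$ with $\alpha\log\La\to L\in[0,\infty]$, and let $z=z(L)$. Then
\[
E(N)=N+\tfrac12\alpha^2e_z(N)+o(\alpha^2).
\]
If $Q$ has charge $N$ and $\cE(Q)\le E(N)+o(\alpha^2)$, there are operators $0\le\Gamma\le1$ with $\Tr\Gamma\to N$ and $\cP_z(\Gamma)\to e_z(N)$ such that $\gamma'(x,y):=\alpha^3\Gamma(\alpha x,\alpha y)$, acting on the upper spinors, satisfies
\begin{equation}\label{close}
\|Q-\gamma'\|_2+\|\rho_{Q^{++}}-\rho_{\gamma'}\|_1+\|\tau_Q-\rho_{\gamma'}\|_1+\alpha^{-1}X[Q-\gamma']\to0.
\end{equation}
\end{proposition}

\begin{proof}
In this proof and in Steps 2 and 3 of Section \ref{s:proofs}, constants may depend on $N$.

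\emph{Lower bound.} Let $\gamma$ be as in Lemma \ref{l:apriori}. By \eqref{kin} and \eqref{apriori}, $\|Q^\od\|_T^2$ and $\Tr T(G_Q-\gamma)$ are $O(\alpha^2)$, and $\Tr|p|\gamma=O(\alpha)$. Put $U_\alpha=U\mathbf 1_{|p|\le\sqrt\alpha}$ and $\gamma'=U_\alpha\gamma U_\alpha^*$; this defines $\Gamma$. We have
\[
\|(1-U_\alpha)\gamma^{1/2}\|_2^2\le K\alpha+\alpha^{-1/2}\Tr|p|\gamma\to0,\qquad\|(T^{1/2}-1)\gamma^{1/2}\|_2^2\le\Tr(T-1)\gamma\to0.
\]
Write $\gamma-\gamma'=(1-U_\alpha)\gamma+U_\alpha\gamma(1-U_\alpha)^*$ and use \eqref{kato}. This gives \eqref{close}, as well as $D[\sigma_Q-\rho_{\gamma'}]=o(\alpha)$ and $D[\rho_{\gamma'}]=O(\alpha)$. Also $\Tr(T-1)\gamma\ge\frac12(1-\alpha)\alpha^2\Tr(-\Delta\Gamma)$, so $\Tr(-\Delta\Gamma)$ is bounded.

Next we claim that
\begin{equation}\label{screen}
\|Q^\od\|_T^2+\frac\alpha2D[\rho_Q]\ge\frac{\alpha z}2D[\rho_{\gamma'}]+o(\alpha^2).
\end{equation}
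For $L=\infty$ we have $z=0$ and this is trivial. Otherwise, take $\nu=Z_3\rho_{\gamma'}$ and $F=\bE[\nu]$, whose frequencies are at most $2\sqrt\alpha$. Expanding $h(Q^\od-S,Q^\od-S)\ge0$ and $D[\rho_Q-\nu]\ge0$, we get
\begin{align*}
\|Q^\od\|_T^2&\ge-\alpha\la\Pi_Q,F\ra-\tfrac\alpha2(f+o(1))D[\nu],\\
\tfrac12D[\rho_Q]&\ge D(\sigma_Q,\nu)+\la\Pi_Q,F\ra-\tfrac12D[\nu].
\end{align*}
Since $Z_3\to z$, \eqref{screen} follows. With \eqref{kin} we obtain $\cE(Q)\ge N+\frac12\alpha^2\cP_z(\Gamma)+o(\alpha^2)$. Multiplying $\Gamma$ by $\min(1,N/\Tr\Gamma)$ and using that $e_z$ is non-increasing (Appendix \ref{a:PT}), we see that $\liminf\cP_z(\Gamma)\ge e_z(N)$.

\emph{Upper bound.} For $L=0$ we have $e_1(N)=0$ and $E(N)\le N$. Let $0<L<\infty$. Fix $\Gamma$ of finite rank and trace $N$, with bounded Fourier support; such operators approximate $e_z(N)$. Let $Q=U^*\gamma'U$ and $F=Z_3\bE[\rho_Q]$. Then $\Pi_Q=0$, $\|F\|_\infty=O(\alpha^2)$, $\|F\|_2^2=O(\alpha)$, and
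\[
\mathcal W(Q,F)=\tfrac12\big(fZ_3^2+(1-fZ_3)^2+o(1)\big)D[\rho_Q]=\tfrac12\alpha zD[\rho_\Gamma]+o(\alpha).
\]
As $\La\to\infty$, Lemma \ref{l:rot} gives $\cE(Q^F)=N+\frac12\alpha^2\cP_z(\Gamma)+o(\alpha^2)$. Finally let $L=\infty$. The energy is non-increasing in $\La$, so we may replace $\La$ by $e^{L'/\alpha}$ and then let $L'\to\infty$.

The two bounds together also give $\cP_z(\Gamma)\to e_z(N)$ in the first part.
\end{proof}

\section{Localisation of minimizers in Direct space}\label{s:loc}

\subsection{The cutting inequality}

Fix a smooth non-decreasing function $\varphi$, equal to $0$ on $(-\infty,-1]$ and to $\pi/2$ on $[1,\infty)$. For a plane $H$ and a width $\ell\ge1$, set
\[
\chi_1=\sin\varphi\Big(\frac{\omega\cdot x-t}\ell\Big),\quad\chi_2=\cos\varphi\Big(\frac{\omega\cdot x-t}\ell\Big),\quad\theta_j=\chi_j^2,\quad\vartheta=\Big\la\frac{\omega\cdot x-t}\ell\Big\ra^{-1}.
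\]
Then $\int\vartheta(x)^2dH=\pi\ell$, and Lemma \ref{l:planes} applies with $g(0)\le\ell$. For $Q\in\cK$ we define
\[
X_H:=\iint\theta_1(x)\theta_2(y)\frac{|Q(x,y)|^2}{|x-y|}\,dx\,dy,\qquad\fm_H:=\int\vartheta^2\tau_Q.
\]
We have $\fm_H\le\cT(Q)$ and $\int\fm_H\,dH=\pi\ell\,\cT(Q)$.

\begin{proposition}\label{p:cut}
Let $Q$ be a minimizer for $E(N)$ with $N\ge1$, and let $N\le\ell\le N^2/X[Q]$. Then for every plane $H$,
\begin{equation}\label{cut}
Z_3D(\theta_1\sigma_Q,\theta_2\sigma_Q)\le X_H+\frac K{\alpha\ell^2}\fm_H+\epsilon(H),
\end{equation}
where $\epsilon\ge0$ and
\begin{equation}\label{err}
\int\epsilon(H)\,dH\le K\ell X[Q]+KN^2\Big(\sqrt\alpha+\frac1{\sqrt\ell}+\frac N\ell\Big).
\end{equation}
\end{proposition}

The proof is in Section \ref{s:cutproof}. We first derive the theorems.

\subsection{Proofs of Theorems \ref{t:main}, \ref{t:charge} and \ref{t:compact}}\label{s:proofs}

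\begin{proof}[Proof of Theorem \ref{t:compact}]
We drop the index $n$. Integrate \eqref{cut} over all planes, and use Lemma \ref{l:planes} together with $\|Q\|_2^2\le\cT(Q)\le N(1+K\alpha^2)$. This gives
\begin{equation}\label{avg}
\frac{Z_3N^2-N}4\le K\ell X[Q]+\frac{KN}{\alpha\ell}+KN^2\Big(\sqrt\alpha+\frac1{\sqrt\ell}+\frac N\ell\Big).
\end{equation}

\emph{Step 1: the charge is bounded.} Take $\ell=sN/\alpha$ with $s$ small and fixed. This is allowed because $X[Q]\le K\alpha N$. The right side of \eqref{avg} is at most $(Ks+o(1))N^2+K/s$. As $Z_3\to z(L)>0$, the charge is bounded. We may assume that it is constant, so that Proposition \ref{p:NR} applies.

\emph{Step 2: $L>0$.} Suppose that $L=0$. Then $\Tr(-\Delta\Gamma)\le\cP_1(\Gamma)\to0$, so $X[Q]=o(\alpha)$ by \eqref{close}. We may take $\ell=s/\alpha$ for any fixed $s>0$. In the limit, \eqref{avg} becomes $N^2-N\le K/s$. This is false for large $s$.

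\emph{Step 3: no splitting.} Now $0<z<1$, and Proposition \ref{p:split} applies to the operators $\Gamma$. By \eqref{close}, it remains to prove that $I=1$. Suppose that $I\ge2$. Let $y_i=y^i/\alpha$ be the centres in the original variables, numbered so that $R:=|y_1-y_2|$ is the largest distance between two of them. Then $\alpha R\to\infty$. Put $\varrho=\sqrt{R/\alpha}$ and $B_i=B(y_i,\varrho)$, so that $\alpha\varrho\to\infty$ and $\varrho/R\to0$. Write $\sigma_Q=\sigma_+-\sigma_-$, where $\sigma_\pm$ is the density of $|Q^{\pm\pm}|$. By \eqref{close} and Proposition \ref{p:split},
\begin{equation}\label{conc}
\int_{B_i}\sigma_+\ge1-o(1),\qquad\int_{(\cup B_i)^c}\tau_Q\to0,\qquad\iint_{(\cup B_i\times B_i)^c}|Q(x,y)|^2\to0.
\end{equation}

Let $\Sigma$ be the set of planes which separate $y_1$ from $y_2$ and lie at distance at least $2\varrho$ from every centre. Its measure is $R/2-O(\varrho)$. We integrate \eqref{cut} over $\Sigma$, with $\ell=s/\alpha$ and $s$ small and fixed. Note that $\ell/\varrho\to0$.

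On $\Sigma$ we have $D(\theta_1\sigma_+,\theta_2\sigma_+)\ge(1-o(1))/R$. By Lemma \ref{l:planes}, the cross terms between $\sigma_+$ and $\sigma_-$ contribute at most
\[
\tfrac12\|\sigma_+\|_1\|\sigma_-\|_1+2\ell D(\sigma_+,\sigma_-).
\]
This tends to $0$, because $\|\sigma_-\|_1+D[\sigma_-]^{1/2}\le K\alpha^2$ and $D[\sigma_+]\le K$ by \eqref{kato}, \eqref{kin} and \eqref{apriori}. So the integral of the left side of \eqref{cut} is at least $z/2-o(1)$.

For $H\in\Sigma$, the product $\theta_1(x)\theta_2(y)$ vanishes on each $B_i\times B_i$. Lemma \ref{l:planes} and \eqref{conc} then give
\[
\int_\Sigma X_H\,dH\le o(1)+\ell X[Q]\le o(1)+Ks.
\]
For $x\in\cup B_i$ we have $\int_\Sigma\vartheta(x)^2dH\le2\ell^2/\varrho$. Hence, by \eqref{conc},
\[
\frac1{\alpha\ell^2}\int_\Sigma\fm_H\,dH\le\frac K{\alpha\varrho}+\frac{o(1)}s\to0.
\]
With \eqref{err} we obtain $z/2\le Ks$, where $K$ does not depend on $s$. This is false for small $s$.
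\end{proof}

\begin{proof}[Proof of Theorem \ref{t:charge}]
By charge conjugation we may assume $N>0$. If the statement fails, there are minimizers with $\alpha_n\to0$, $\alpha_n\log\La_n\to L'\le L$ and $N_n>1+2L/\pi$. Theorem \ref{t:compact} provides a minimizer for $e_z(N)$ with $z=z(L')<1$ and $N>1+2L/\pi$. But Proposition \ref{p:PT} gives $N-1\le3(1-z)/z=2L'/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The inequalities on the $L_N$ follow from Proposition \ref{p:PT}, since $z(\pi/2)=3/4$. It is enough to consider positive charges.

Suppose that non-existence fails in the first assertion, along a sequence $\alpha_n\to0$. Theorem \ref{t:compact} then gives a minimizer for $e_z(M)$ with $2\le M\le N$ and $z_N<z<1$. This contradicts Proposition \ref{p:PT}.

Next, suppose that $E(M)<ME(1)$ for some integer $M\ge2$. Among all integers with this property, choose one, $M_0$, of least energy. This is possible because $E(M)\ge M(1-K\alpha^2)$. If $E(M_0)=E(M_0-k)+E(k)$ for an integer $k\notin\{0,M_0\}$, then both terms are smaller than $E(M_0)$. By the choice of $M_0$, their sum equals $(|M_0-k|+|k|)E(1)\ge M_0E(1)$, which is absurd. So $E(M_0)$ has a minimizer, by Proposition \ref{p:HVZ} in Appendix \ref{a:HVZ}. Moreover $M_0(1-K\alpha^2)\le E(M)\le M$. If $M\le N<\infty$ and $\alpha$ is small in terms of $N$, this forces $M_0\le N$.

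Together with non-existence, this proves $E(M)=ME(1)$ in the first assertion. It also reduces the second assertion, for finite $N$, to the inequality $E(N)<NE(1)$. Along any sequence with $\alpha\to0$ and $\alpha\log\La\to L\in[L_N+\eps,\infty]$, Propositions \ref{p:NR} and \ref{p:PT} give
\[
2\alpha^{-2}\big(E(N)-NE(1)\big)\to e_{z(L)}(N)-Ne_{z(L)}(1)<0.
\]
So the inequality holds for small $\alpha$, uniformly in $\La$. For $N=\infty$, apply this with a finite $N'$ such that $L_{N'}<L_\infty+\eps$.
\end{proof}

\subsection{Proof of Proposition \ref{p:cut}}\label{s:cutproof}

We write $\sigma=\sigma_Q$ and $\Pi=\Pi_Q$. Call $\epsilon(H)$ \emph{negligible} if $|\epsilon|$ satisfies \eqref{err}.

\subsubsection{Principal fields and remainders}

A vector field $\Phi$ depending on $H$ is \emph{principal} if
\[
\sup_H\|\Phi\|_2^2\le KN^2/\ell,\qquad\int\|\vartheta\Phi\|_2^2\,dH\le KN^2.
\]
It is a \emph{remainder} if $\Phi=\Phi'+\Phi''$ with
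\[
\int\|\vartheta^{-1}\Phi'\|_2^2\,dH\le KN^2/\ell,\qquad\sup_H\|\Phi''\|_2\le KN/\ell,\qquad\int\|\Phi''\|_2\,dH\le KN.
\]
We write $\equiv$ for equality up to a remainder. The scalar product of a remainder with a principal field, or with another remainder, has $L^1(dH)$ norm at most $KN^2/\sqrt\ell$. It is therefore negligible.

By \eqref{fields} and $\ell X[Q]\le N^2$, the fields $\be$, $\Pi$, $\bd$ and their products with $\theta_j$ are principal. By Lemma \ref{l:curl}, $\nabla\theta_j\times\ba$ is a remainder.

\subsubsection{The two pieces}

Let $J_j=U^*\chi_jU$ and $Q_j=J_jQJ_j$. This is a variant of the localisation of \cite{HLS}. The states $Q_1,Q_2$ lie in $\cK$ and their charges add up to $N$. The next two lemmas are proved in Appendix \ref{a:loc}.

\begin{lemma}\label{l:loc}
We have $\|Q_j^\od\|_T\le K\|Q^\od\|_T$ and
\begin{align}
\cT(Q_1)+\cT(Q_2)&\le\cT(Q)+K\ell^{-2}\fm_H,\label{loc1}\\
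X[Q_1]+X[Q_2]&\ge X[Q]-2X_H-K\ell^{-1}\big(\fm_HX[\vartheta Q]\big)^{1/2},\label{loc2}\\
D[\sigma_{Q_j}-\theta_j\sigma]^{1/2}&\le K\ell^{-1}\fm_H,\label{loc3}\\
\int\|\vartheta^{-1}(\Pi_{Q_j}-\theta_j\Pi)\|_2^2\,dH&\le K\ell^{-1}\log\La\,\|Q^\od\|_T^2.\label{loc4}
\end{align}
\end{lemma}

Fix a radial function $\phi\in C_c^\infty(\{|k|<1\})$ with $\phi(0)=1$, seen as a Fourier multiplier. Define
\[
\bd_j:=\bE[\theta_j\sigma],\qquad C_j:=\bd_j-\theta_j\bd,\qquad F_j:=Z_3\,\phi\,C_j\in\mathcal F.
\]

\begin{lemma}\label{l:comm}
The field $C_j$ is principal. We have $F_j\equiv Z_3C_j$ and $\sM F_j\equiv fZ_3C_j$. Moreover
\[
\sup_H\|F_j\|_\infty\le KN/\ell,\qquad\int\|F_j\|_\infty\,dH\le KN.
\]
\end{lemma}

Our trial states are the rotated pieces $Q_j^{F_j}$. By Lemma \ref{l:sub},
\begin{equation}\label{trial}
\cE(Q)=E(N)\le\cE(Q_1^{F_1})+\cE(Q_2^{F_2}).
\end{equation}
The two lemmas, \eqref{trace} and \eqref{fields} give $\cT(Q_j)\le KN$ and $D[\rho_{Q_j}]+\|F_j\|_2^2\le KN^2/\ell\le KN$. So the error in Lemma \ref{l:rot}, divided by $\alpha$, has integral at most $K(\alpha N^2+N^3/\ell)$. The last term of \eqref{loc2} has integral at most $K(\cT(Q)X[Q])^{1/2}\le K\sqrt\alpha N$. Both are negligible. Thus \eqref{trial} implies, up to negligible terms,
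\begin{equation}\label{half}
\frac12D[\rho_Q]\le\sum_j\mathcal W(Q_j,F_j)+X_H+\frac K{\alpha\ell^2}\fm_H.
\end{equation}

\subsubsection{The electrostatic energy}

By \eqref{loc3}, \eqref{loc4} and \eqref{fields}, we have $\bE[\sigma_{Q_j}]\equiv\bd_j$ and $\Pi_{Q_j}\equiv\theta_j\Pi$. Consider the field
\[
\Phi_j:=\bE[\sigma_{Q_j}]+\curl(\theta_j\ba)+4\pi\Pi_{Q_j}-\sM F_j.
\]
It satisfies $-\dv\Phi_j=4\pi\rho_{Q_j}+\dv\sM F_j$. The last term of $\mathcal W(Q_j,F_j)$ is therefore at most $\|\Phi_j\|_2^2/8\pi$. By Lemmas \ref{l:curl} and \ref{l:comm},
\[
\Phi_j\equiv\theta_j(\bd+\curl\ba+4\pi\Pi)+(1-fZ_3)C_j=\theta_j\be+Z_3C_j.
\]
Since $(1+f)Z_3=1$, we find, up to negligible terms,
\begin{align*}
8\pi\mathcal W(Q_j,F_j)&\le-8\pi Z_3\la\theta_j\Pi,C_j\ra+fZ_3^2\|C_j\|_2^2+\|\theta_j\be+Z_3C_j\|_2^2\\
&=\|\theta_j\be\|_2^2+Z_3\big(2\la\theta_j(\bd+\curl\ba),C_j\ra+\|C_j\|_2^2\big).
\end{align*}
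As $\curl C_j=-\nabla\theta_j\times\bd$, an integration by parts gives
\[
\la\theta_j\curl\ba,C_j\ra=-\la\nabla\theta_j\times\ba,\,C_j-\theta_j\bd\ra,
\]
which is negligible. The other terms in the bracket add up to $\|\bd_j\|_2^2-\|\theta_j\bd\|_2^2$. Sum over $j$, using $\bd_1+\bd_2=\bd$ and $\theta_1+\theta_2=1$. Up to negligible terms,
\[
\sum_j\mathcal W(Q_j,F_j)\le\frac12D[\rho_Q]-Z_3D(\theta_1\sigma,\theta_2\sigma)+\frac{Z_3}{4\pi}\int\theta_1\theta_2|\bd|^2.
\]
The last term has integral at most $K\ell X[Q]$ by \eqref{fields}, so it is negligible too. Inserting this in \eqref{half} proves \eqref{cut}.\qed

\appendix

\section{Localisation estimates}\label{a:loc}

\subsection{Proof of Lemma \ref{l:loc}}

We use the semiclassical calculus with small parameter $1/\ell$ \cite[Chapter 7]{DS}, in dimensions $3$ and $6$. Let $m(x,p)>0$ be a weight with
\[
m(x,p)\le Km(x',p')\la(x-x')/\ell\ra^K\la p-p'\ra^K.
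\]
Let $\Psi(m)$ be the class of operators whose matrix-valued Weyl symbols satisfy $|\partial_x^i\partial_p^ja|\le K_{ij}\ell^{-|i|}m$. Then $\Psi(m)\Psi(m')\subset\Psi(mm')$, and the operators of $\Psi(1)$ are bounded on $L^2$. If $\chi(x)$ is a bounded scalar function with $\ell\nabla\chi\in\Psi(w)$, then $[\Psi(m),\chi]\subset\ell^{-1}\Psi(wm)$. This last fact follows by writing $\chi(x)-\chi(y)$ as an integral of $\nabla\chi$ and integrating by parts in $p$.

Uniformly in $\La$, $\ell$ and $H$, we have $U\in\Psi(1)$, $T^s\in\Psi(T^s)$, $\vartheta^s\in\Psi(\vartheta^s)$ and $\ell\nabla\chi_j\in\Psi(\vartheta^2)$. The bound on $\|Q_j^\od\|_T$ follows at once. The IMS formula gives
\[
\sum_jJ_jTJ_j-T=-\frac12\sum_jU^*[\chi_j,[\chi_j,T]]U\in\ell^{-2}\Psi(\vartheta^2T).
\]
This operator is at most $K\ell^{-2}T^{1/2}\vartheta^2T^{1/2}$, which proves \eqref{loc1}.

We now drop the index $j$. Let $Y=J-\chi=U^*[\chi,U]\in\ell^{-1}\Psi(\vartheta^2)$ and $J'=(J+\chi)/2$. Then
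\[
JBJ-\chi B\chi=YBJ'+J'BY.
\]
Since $Q^2\le G_Q$, we have $\|\vartheta^{-1}YQJ'\|_T\le K\ell^{-1}\fm_H^{1/2}$. Moreover
\[
X[JQJ]\ge X[\chi Q\chi]-4X[\vartheta Q]^{1/2}X[\vartheta^{-1}YQJ']^{1/2},\qquad\sum_jX[\chi_jQ\chi_j]=X[Q]-2X_H.
\]
With \eqref{kato}, this proves \eqref{loc2}.

Next, $Q^\ev=G_Q^{1/2}(P_+-P_-)G_Q^{1/2}$. Therefore $\sigma_{JQJ}-\theta\sigma=2\operatorname{Re}\rho_{B_1B_2^*}$, with
\[
B_1=\vartheta^{-1}YG_Q^{1/2}(P_+-P_-),\qquad B_2=\vartheta J'G_Q^{1/2}.
\]
As $\|B_1\|_2\le K\ell^{-1}\fm_H^{1/2}$ and $\|B_2\|_T\le K\fm_H^{1/2}$, \eqref{kato} gives \eqref{loc3}.

For \eqref{loc4} we regard kernels as functions on $\R^6$. By \eqref{dens}, $\Pi_B(x)=(\mathsf bB)(x,x)$, where the Fourier multiplier $\mathsf b$ belongs to $\Psi((\la p\ra+\la q\ra)^{-1})$. The map $\mathcal U:B\mapsto UBU^*$ and its inverse are multipliers in $\Psi(1)$. The field $\Pi_{JQJ}-\theta\Pi$ is the restriction to the diagonal of
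\[
g:=[\mathsf b\,\mathcal U^{-1},\chi\otimes\chi]\,\mathcal UQ^\od.
\]
Let $\Theta(x,y)^2=\vartheta(x)^2+\vartheta(y)^2$. The commutator lies in $\ell^{-1}\Psi(\Theta^2/\la p\ra)$. By \eqref{trace} applied to $\Theta^{-1}g$,
\[
\|\vartheta^{-1}(\Pi_{JQJ}-\theta\Pi)\|_2^2\le K\ell^{-2}\log\La\iint\Theta(x,y)^2\,|(T^{1/2}Q^\od)(x,y)|^2\,dx\,dy.
\]
Integration over $H$ gives \eqref{loc4}.\qed

\subsection{Proof of Lemma \ref{l:comm}}

Again we drop $j$. We have $C=\int c_y\,\sigma(y)\,dy$, where $\|\sigma\|_1\le KN$ and
\[
c_y(x)=(\theta(y)-\theta(x))\,\nabla_x|x-y|^{-1}.
\]
Let $r=|x-y|$ and $\delta=\ell+\operatorname{dist}(y,H)$. If $\delta\le3\ell$, we use $|\theta(x)-\theta(y)|\le K\min(1,r/\ell)$. If $\delta>3\ell$, then $\theta(x)=\theta(y)$ for $r<\delta/3$. In both cases
\begin{equation}\label{kappa}
\frac{|\theta(x)-\theta(y)|}{r^2}\le K\kappa,\qquad\kappa:=\frac{1+\ell/r}{(r+\delta)^2}.
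\end{equation}
Direct integration in $x$ gives
\[
\|\kappa\|_2^2\le\frac K\ell,\qquad\|\vartheta\kappa\|_2^2+\|\phi\,c_y\|_\infty\le\frac{K\ell}{\delta^2},\qquad\|\la r\ra^{-1}\kappa\|_2\le K\Big(\frac1{\delta^{3/2}}+\frac\ell{\delta^2}\Big).
\]
For $\|\vartheta\kappa\|_2$, integrate $(r+\delta)^{-4}$ first over the planes parallel to $H$; the term containing $\ell/r$ contributes at most $K\ell^2/\delta^3$. Now $\int\delta^{-s}dH\le K\ell^{1-s}$ for $s=\frac32$ and $s=2$. By Minkowski's inequality, $C$ is principal and the bounds on $\|F\|_\infty$ hold. For the same reason, any field bounded pointwise by $K\int\la r\ra^{-1}\kappa\,|\sigma(y)|\,dy$ is a remainder.

Write $C=C^0+C^1$, where $C^1$ is defined like $C$ with $\la x-y\ra^{-1}$ in place of $|x-y|^{-1}$. We have
\[
|\nabla(|x|^{-1}-\la x\ra^{-1})|+|\nabla^2\la x\ra^{-1}|\le K|x|^{-2}\la x\ra^{-1}.
\]
By \eqref{kappa}, $C^0$ is a remainder, and $\partial_iC^1\equiv-(\partial_i\theta)\,\nabla(\sigma*\la\cdot\ra^{-1})$. The function $\la\cdot\ra^{-1}$ is the Coulomb potential of a probability density, so $\|\nabla(\sigma*\la\cdot\ra^{-1})\|_2\le\|\bd\|_2\le KN$. Hence $\partial_iC^1$ is a remainder too.

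Let $\mu$ be the convolution kernel of $\phi$ or of $\sM\phi$. By Lemma \ref{l:resp}, $\int\la w\ra^2|\mu(w)|\,dw\le K$. We have
\[
\mu*C-\Big(\int\mu\Big)C=\mu*C^0-\Big(\int\mu\Big)C^0-\int\!\!\int_0^1\mu(w)\,(w\cdot\nabla C^1)(\cdot-sw)\,ds\,dw.
\]
A translation by $w$ multiplies the norms in the definition of a remainder by at most $K\la w\ra$. So the right side is a remainder. Since $\int\mu$ equals $1$ or $f$, the lemma is proved.\qed

\section{Proofs of Section \ref{s:PT}}\label{a:PT}

Let $z<1$. The function $q\mapsto e_z(q)$ is non-positive by scaling and subadditive by translation, hence non-increasing. The inequality $\int|u|^2/|x|\le\|u\|_2\|\nabla u\|_2$ gives
\begin{equation}\label{hyd}
X[\Gamma]^2\le\Tr\Gamma\ \Tr(-\Delta\Gamma),
\end{equation}
so minimizing sequences have bounded kinetic energy. Multiplying $\Gamma$ by constants smaller than $1$ then shows that $e_z$ is continuous.

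We recall Lieb's variational principle \cite{Lieb81}. Let $\pi,\pi'$ be orthogonal rank one projectors. The quadratic form $D-X$ vanishes on $\pi$ and is non-positive on $\pi-\pi'$. Hence $\cP_z$ is strictly concave in both directions. A minimizer thus has at most one eigenvalue in $(0,1)$. Moreover, for $k<q<k+1$, the infimum $e_z(q)$ may be taken over the operators $\Gamma_0+(q-k)\pi$, with $\Gamma_0\perp\pi$ a projector of rank $k$. So $e_z$ is concave on each interval $[k,k+1]$. Likewise $e_z(1)=(1-z)^2e_0(1)<0$, where $e_0(1)$ is the Pekar energy.

\subsection{Proof of Proposition \ref{p:split}}

This is a concentration-compactness argument \cite{Lions,Lewin}. The functions $\sqrt{\rho_{\Gamma_n}}$ are bounded in $H^1$. Since $e_z(N)<0$ and $X[\Gamma_n]\le D[\rho_{\Gamma_n}]$, they do not vanish in the sense of Lions. After a translation, $\Gamma_n\rightharpoonup\Gamma\ne0$; let $m=\Tr\Gamma$.

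Choose $R_n\to\infty$ so slowly that $\rho_{\Gamma_n}\mathbf 1_{|x|\le R_n^2}\to\rho_\Gamma$ in $L^1$. Let $\Gamma_n'$ be the localisation of $\Gamma_n$ by a smooth function equal to $0$ for $|x|\le R_n$ and to $1$ for $|x|\ge2R_n$. Then $\rho_{\Gamma_n}-\rho_\Gamma-\rho_{\Gamma_n'}\to0$ in $L^1$. The IMS formula and lower semicontinuity give
\[
\cP_z(\Gamma_n)\ge\cP_z(\Gamma)+\cP_z(\Gamma_n')+o(1).
\]
By subadditivity, $\Gamma$ is a minimizer for $e_z(m)$, the sequence $\Gamma_n'$ is minimizing for $e_z(N-m)$, and $e_z(N)=e_z(m)+e_z(N-m)$.

Suppose that $\Gamma$ has an eigenvalue in $(0,1)$, with eigenprojector $\pi$. It is the only one, so $m$ is not an integer. For small $s>0$, the concavity properties above give
\[
e_z(N)\le\frac12\sum_\pm\big(\cP_z(\Gamma\pm s\pi)+e_z(N-m\mp s)\big)<e_z(m)+e_z(N-m),
\]
a contradiction. So $\Gamma$ is a projector. If $m<N$, we repeat the argument with $\Gamma_n'$. The process stops after at most $N$ steps. Each $\Gamma^i$ is the weak limit of the corresponding translates of $\Gamma_n$. Finally $\|\Gamma_n\|_2^2\le\Tr\Gamma_n\to\sum_i\|\Gamma^i\|_2^2$, which yields convergence in Hilbert-Schmidt norm.\qed

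\subsection{Proof of Proposition \ref{p:PT}}

\paragraph{The bound on $N$.} Let $\Gamma$ be a minimizer. Stationarity under dilations gives
\[
2\Tr(-\Delta\Gamma)=X[\Gamma]-zD[\rho_\Gamma]\le(1-z)X[\Gamma].
\]
With \eqref{hyd} we get $X[\Gamma]\le(1-z)N/2$. In Lemma \ref{l:planes}, take $\theta(s)=\frac12(1+\tanh(s/\ell))$ and $\chi_j=\sqrt{\theta_j}$. Then $g(0)=\ell/2$ and $\int\sum_j|\nabla\chi_j|^2dH=1/(2\ell)$. Subadditivity gives $\cP_z(\Gamma)\le\sum_j\cP_z(\chi_j\Gamma\chi_j)$, that is
\[
2\iint\theta_1(x)\theta_2(y)\frac{z\big(\rho_\Gamma(x)\rho_\Gamma(y)-|\Gamma(x,y)|^2\big)-(1-z)|\Gamma(x,y)|^2}{|x-y|}\le\int\rho_\Gamma\sum_j|\nabla\chi_j|^2.
\]
We integrate over $H$ and use $|\Gamma(x,y)|^2\le\rho_\Gamma(x)\rho_\Gamma(y)$ and $\|\Gamma\|_2^2\le N$. This yields
\[
\frac z2(N^2-N)\le\frac N{2\ell}+(1-z)\Big(\frac N2+\ell X[\Gamma]\Big).
\]
The choice $\ell=1/(1-z)$ gives $z(N-1)\le3(1-z)$.

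\paragraph{Binding at $z=0$.} We use two distant orbitals with an exponentially small overlap, as in \cite{GLN}. The decisive logarithm is of the same type as the one in the Heitler-London exchange integral \cite{Herring}.

Let $u>0$ be the radial Pekar minimizer \cite{Lieb77}. It satisfies
\[
-\Delta u-2(u^2*|\cdot|^{-1})u=-\lambda^2u,\qquad\|u\|_2=1,\quad\lambda>0.
\]
By \cite[Theorem 4]{MVS}, $u(x)$ is bounded above and below by positive multiples of $(1+|x|)^{a-1}e^{-\lambda|x|}$, where $a=1/\lambda>0$. Let $u_1,u_2$ be translates of $u$ whose centres are at distance $R$. Put
\[
s=\int u_1u_2,\qquad w=D(u_1^2,u_1u_2)=D(u_2^2,u_1u_2).
\]
Take real unit spinors $\xi_1,\xi_2$ with $\xi_1\cdot\xi_2=\eps$, and let $\psi_j=u_j\xi_j$. The projector onto their span is
\[
\Gamma=\frac{|\psi_1\ra\la\psi_1|+|\psi_2\ra\la\psi_2|-\eps s\big(|\psi_1\ra\la\psi_2|+|\psi_2\ra\la\psi_1|\big)}{1-\eps^2s^2}.
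\]
The equation for $u$ gives $\la\nabla u_1,\nabla u_2\ra=2w-\lambda^2s$ and $\lambda^2=2D[u^2]-\|\nabla u\|_2^2$. For fixed $R$ and $\eps\to0$, we obtain
\begin{align*}
\Tr(-\Delta\Gamma)&=2\|\nabla u\|_2^2+\eps^2\big(4s^2D[u^2]-4sw\big)+O(\eps^4),\\
X[\Gamma]&=2D[u^2]+\eps^2\big(4s^2D[u^2]+2D[u_1u_2]-8sw+2s^2D(u_1^2,u_2^2)\big)+O(\eps^4).
\end{align*}
Thus $\cP_0(\Gamma)\le2e_0(1)+2\eps^2(2sw-D[u_1u_2])+O(\eps^4)$. It suffices to find $R$ with $D[u_1u_2]>2sw$.

Let $r_j$ be the distance to the centre of $u_j$, and let $m_R=R^{2a-2}e^{-\lambda R}$. Newton's theorem gives $w\le\int u_1u_2/r_1$. In bipolar coordinates, $dx=2\pi R^{-1}r_1r_2\,dr_1dr_2$, with $r_1+r_2\ge R$. Since $a>0$, this gives $s\le Km_RR^2$ and $w\le Km_RR$.

Now consider the cylinder of length $R/2$ and radius $\sqrt R$ around the axis, centred at the midpoint. On it $r_1+r_2\le R+4$, so $u_1u_2\ge m_R/K$. Therefore $D[u_1u_2]\ge m_R^2R^3\log R/K$. This exceeds $2sw$ for large $R$.

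\paragraph{The thresholds.} By \eqref{scaling}, $e_z(N)/(1-z)^2$ is non-decreasing and upper semicontinuous in $z$, and $e_z(1)/(1-z)^2$ is constant. So $z_2>0$ by the previous step, and $e_z(N)=Ne_z(1)$ for $z_N<z<1$. By subadditivity, $e_z(N)\le Ne_z(1)$ always holds, and equality for $N$ implies equality for all $M\le N$. Thus $z_N$ is non-decreasing. If $e_z(N)<Ne_z(1)$, then Proposition \ref{p:split} provides a minimizer of rank at least $2$, so $z\le3/4$ by the first step. Hence $z_\infty\le3/4$.

Finally, let $z_N<z'<z<1$ and $2\le M\le N$. When $\Tr\Gamma=M$ we have $D[\rho_\Gamma]>X[\Gamma]$, because $\rho_\Gamma(x)\rho_\Gamma(y)-|\Gamma(x,y)|^2$ is non-negative with integral at least $M^2-M$. If $e_z(M)$ had a minimizer, \eqref{scaling} would therefore be strictly smaller at $z'$ than at $z$. But both values equal $Me_0(1)$.\qed

\section{Existence under the binding inequalities}\label{a:HVZ}

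The following criterion is a case of \cite[Theorem 1]{HLS} for the sharp cut-off. For the smooth cut-off it is stated without proof in \cite[Theorem 1]{Sok}, so we include one. Here $\alpha\le1/2$ and $\La\ge2$ are fixed, and constants may depend on them and on $N$.

\begin{proposition}\label{p:HVZ}
Let $N\ge2$ be an integer with $E(N)<N$. If $E(N)<E(N-k)+E(k)$ for all $k\in\mathbb Z\setminus\{0,N\}$, then $E(N)$ has a minimizer.
\end{proposition}

\begin{proof}
\emph{Real charges.} Any $Q\in\cK$ is a limit in $\|\cdot\|_*$ of states $\pi Q\pi$, where $\pi$ is a finite rank projector commuting with $P_\pm$. To construct $\pi$, average over finitely many small cubes in momentum space, in the representation $U$. The energy of $\pi Q\pi$ is affine in each eigenvalue of $\pi(P_-+Q)\pi$, and concave under transfers between two eigenvalues. By Lieb's argument, $E$ lies above its piecewise affine interpolation at the integers. As $N\ge2$, it follows that
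\begin{equation}\label{real}
E(N)<E(q)+E(N-q)\quad\text{for all real }q\notin\{0,N\}.
\end{equation}

\emph{No vanishing.} Let $Q_n$ be a minimizing sequence. It is bounded in $\|\cdot\|_*$. By \eqref{kato} and \eqref{kin},
\[
\cE(Q_n)-N\ge-\alpha X[Q_n^\ev]\ge-\alpha D[\rho[G_{Q_n}]].
\]
The functions $\rho[G_{Q_n}]^{1/2}$ are bounded in $H^1$, and they do not vanish since $E(N)<N$. After a translation, $Q_n\rightharpoonup Q\ne0$ in $\cK$, and $\rho[G_{Q_n}]\to\rho[G_Q]$ in $L^1_{\rm loc}$. Let $q$ be the charge of $Q$.

\emph{Splitting.} Take a smooth partition $\chi_1^2+\chi_2^2=1$, where $\chi_1$ is a cut-off to the ball of radius $R$, and let $J_j=U^*\chi_jU$. Put $B_n=Q_n-Q$ and
\[
B_n':=B_n-J_2B_nJ_2=(1-J_2)B_n+J_2B_n(1-J_2).
\]
For fixed $R$, $1-J_2\in\Psi(\la x\ra^{-2})$, and the kernels $B_n$ are bounded in $H^{3/2}(\R^6)$. By the calculus of Appendix \ref{a:loc} and the trace theorem, the following are bounded:
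\begin{itemize}
\item $\min(\la x\ra,\la y\ra)B_n'(x,y)$ in $H^1(\R^6)$;
\item $\la x\ra\Pi_{B_n'}$ in $H^1(\R^3)$;
\item $\la x\ra\sigma_{B_n'}$ in $W^{1,1}(\R^3)$.
\end{itemize}
Since $B_n'\rightharpoonup0$, Rellich's theorem and Hardy's inequality give $X[B_n']+D[\rho_{B_n'}]\to0$. For the quadratic form $\mathcal I:=\cE-\cT$, weak convergence then yields
\[
\mathcal I(Q_n)=\mathcal I(J_2Q_nJ_2)+\mathcal I(Q)-\mathcal I(J_2QJ_2)+o(1).
\]
As in \eqref{loc1}, $\cT(Q_n)\ge\sum_j\cT(J_jQ_nJ_j)-K/R^2$. Moreover $\liminf\cT(J_1Q_nJ_1)\ge\cT(J_1QJ_1)$, and the charge of $J_1Q_nJ_1$ tends to that of $J_1QJ_1$. The function $E$ is Lipschitz by Lemma \ref{l:sub}. Letting $n\to\infty$ and then $R\to\infty$, we obtain
\[
E(N)\ge\cE(Q)+E(N-q).
\]
Since $Q\ne0$, we have $\cE(Q)>0$, so $q\ne0$. Then \eqref{real} forces $q=N$, and $Q$ is a minimizer.
\end{proof}

\end{document}
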